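# Minimax Partition Recovery on Every Graph

Claude

*Autonomous unpublished manuscript*

## Abstract

A piece-wise constant signal on the $n$ nodes of a weighted graph is observed in sub-Gaussian noise, and the task is to recover its level sets. The known rate for general graphs concerns two pieces, and its near-optimality is a worst-case statement over graphs. We characterise the minimax number of misclassified nodes on *each fixed graph*, with an unknown and unrestricted number of pieces. Let $\theta=\kappa^2/\sigma^2$ be the signal-to-noise ratio, and let $s$ bound the weight of the cut, with large jumps charged more when $\theta<1$. Let $\Psi(s,\theta)$ be the maximum of $\sum_Ap_A|A|$ over disjoint sets $A$ of size at most $n/2$ and boundary weight $\partial A\le s$, subject to $0\le p_A\le e^{-\theta|A|}$ and $\sum_Ap_A\partial A\le s$. We prove that the minimax risk lies between $c\Psi(s/2,\theta)$ and $C\Psi(C\ell s,\theta/C)$, where $c,C$ are absolute constants and $\ell=\log(e+1/\theta)$. Neither bound loses any factor depending on $n$. On planar graphs $\ell$ can be replaced by a constant, while on general graphs it cannot. A polynomial-time algorithm that knows neither $s$ nor the number of pieces attains the upper bound, up to an additive term of order $1+\theta^{-1}\log n$.

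## 1 INTRODUCTION

Segmenting an image, mapping a disease over districts and locating an affected group in a contact network are all change point problems on graphs. Their difficulty should depend on the graph, since a boundary of given size encloses very different volumes in a chain, a grid and an expander.

Yu, Madrid Padilla and Rinaldo (2022) initiated the study of localisation on general graphs. For two pieces they obtained an error of order $\kappa^{-2}\sigma^2|\partial_r(\mathcal S^*)|\log n$, where $|\partial_r(\mathcal S^*)|$ is the effective resistance weight of the cut. Their lower bounds are proved on chains and complete graphs. This leaves open how well the partition can be recovered on the graph one actually has. Our contributions to this question are as follows.

- We introduce an isoperimetric functional $\Psi$ that bounds the minimax risk from below on every weighted graph (Proposition 1).
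- We show that the same functional, with rescaled arguments, bounds the risk from above for any number of pieces (Theorem 2). The rescaling is by absolute constants on all graphs when $\kappa\gtrsim\sigma$, and at all signal strengths on planar graphs.
- We give a polynomial-time algorithm that adapts to the size of the boundary and to the number of pieces (Theorem 4).
- We evaluate $\Psi$ on grids and expanders, where the effective resistance rate can be too large by a power of $n$. We also show that, for weak signals, three pieces with very unequal jumps can be polynomially harder than two (Section 4).

### 1.1 Problem Setup

**Assumption 1 (Model).** The graph $G=(V,E)$ is connected, has $n\ge2$ nodes and carries weights $w:E\to(0,\infty)$. The data are $Y_i=\mu^*_i+\varepsilon_i$, $i\in V$. The errors are independent, with $\mathbb Ee^{u\varepsilon_i}\le e^{u^2\sigma^2/2}$ for all real $u$. The vector $\mu^*$ is *$\kappa$-separated*: any two of its distinct values differ by at least $\kappa$.

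Write $\mathcal S(\mu)$ for the partition of $V$ into the level sets of $\mu$. The target is $\mathcal S^*=\mathcal S(\mu^*)$, whose $K^*$ pieces need not be connected. Separation is imposed on non-adjacent pieces too, because two such pieces with nearly equal means look like one disconnected piece. The weights are arbitrary, so both unit weights and effective resistances are allowed.

Put $\theta=\kappa^2/\sigma^2$ and $\Lambda=\max\{1,1/\theta\}$. We measure the boundary of a signal by
$$
J(\mu)=\sum_{\{i,j\}\in E}w_{ij}\,d_\mu(i,j),\qquad d_\mu(i,j)=\min\{|\mu_i-\mu_j|/\kappa,\ \Lambda\}.
$$
For $\kappa$-separated $\mu$, this is at least the weight of the edges cut by $\mathcal S(\mu)$. The two are equal if $\kappa\ge\sigma$, or if there are two pieces with jump $\kappa$. They are of the same order if $\kappa\gtrsim\sigma$, or if all jumps across edges are of order $\kappa$. Proposition 7 shows that jump sizes cannot be ignored in the remaining regime.

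The loss $\operatorname{dist}(\mathcal S,\mathcal S')$ is the least number of nodes whose removal makes the two partitions equal. It is a metric. With $\Theta(s)$ the set of $\kappa$-separated $\mu$ having $J(\mu)\le s$, the minimax risk is
$$
\mathfrak R(s,\theta)=\inf_{\widehat{\mathcal S}}\ \sup\ \mathbb E\operatorname{dist}(\widehat{\mathcal S},\mathcal S^*),
$$
where the supremum is over $\mu^*\in\Theta(s)$ and the error laws in Assumption 1. The weighted graph is fixed.

### 1.2 Notation

For $A\subseteq V$, $\partial A$ is the total weight of the edges with exactly one end in $A$. For a pseudo-metric $d$ on $V$, let $\|d\|=\sum_{\{i,j\}\in E}w_{ij}d(i,j)$. The letters $c,C,C_0,C_1,\dots$ denote positive absolute constants, and unnumbered ones may change between occurrences. Running times refer to rational inputs.

Throughout, $\ell=\log(e+1/\theta)$. If $G$ excludes a fixed graph $H$ as a minor, all our upper bounds also hold with $\ell$ replaced by a constant depending only on $H$. This covers trees and planar graphs.

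## 2 INFORMATION THEORETIC BOUNDS

**Definition 1.** An *$(s,\theta)$-packing* is a family of disjoint sets $A\subseteq V$ with numbers $p_A$ such that
$$
0\le p_A\le e^{-\theta|A|},\qquad \sum_Ap_A\,\partial A\le s.
$$
Its *value* is $\sum_Ap_A|A|$. Let $\Psi(s,\theta)$ be the largest value of a packing in which every set has $|A|\le n/2$ and $\partial A\le s$.

If the signal on $A$ is raised by $\kappa$ with prior probability at most $e^{-\theta|A|}$, the data cannot reliably reveal the change. Thus $\Psi$ is the largest expected volume that can be hidden by independent changes on disjoint sets, within the boundary budget.

**Proposition 1.** *Let the errors be $\mathcal N(0,\sigma^2)$. For every weighted graph and all $s,\theta>0$,*
$$
\inf_{\widehat{\mathcal S}}\ \sup_{\mu^*\in\Theta(s)\cap\{0,\kappa\}^V}\mathbb E\operatorname{dist}(\widehat{\mathcal S},\mathcal S^*)\ge\tfrac1{96}\Psi(s/2,\theta).
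$$
*Suppose also that some $S_0\subset V$ has $\partial S_0\le s/2$ and $2\Delta\le|S_0|\le n/2$, where $\Delta>0$. If the supremum is restricted to signals whose two pieces both have at least $\Delta$ nodes, the risk is still at least $c\{\Psi(s/4,\theta)-3/\theta\}$.*

This bound uses only very simple priors, whereas small cuts can overlap in complicated ways. The main content of the paper is that these priors are nearly least favourable on every graph.

### 2.1 Connections with Other Literature

On chains, sharp localisation results are given by Wang, Yu and Rinaldo (2020) and Verzelen et al. (2023). Madrid Padilla, Yu and Rinaldo (2021) treat unions of rectangles in lattices. Bonnerjee, Karmakar and Michailidis (2026) and Su, Chen and Wang (2026) study spatial patches and regions on spheres. The classical theory of Euclidean boundary estimation is in Korostelev and Tsybakov (1993). Each of these works concerns a specific geometry.

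On general graphs, Hütter and Rigollet (2016) and Fan and Guan (2018) study de-noising in squared error, and Arias-Castro, Candès and Durand (2011) study detection. De-noising rates do not determine $\mathfrak R$. Dividing such a rate by $\kappa^2$ gives a bound proportional to $1/\theta$ for a fixed cut weight, whereas Section 4 exhibits the exponents $\theta^{-1/q}$ and $\theta^0$.

The proof of Proposition 1 is the standard reduction of Hamming risk to coordinate-wise Bayes tests; see Butucea et al. (2018). We know of no earlier characterisation of the localisation risk on an arbitrary fixed graph.

## 3 OPTIMAL PARTITION RECOVERY

### 3.1 The Minimax Risk

**Theorem 2.** *There is an absolute constant $C$ such that, for every connected weighted graph and all $s,\theta>0$,*
$$
\tfrac1{96}\,\Psi(s/2,\theta)\ \le\ \mathfrak R(s,\theta)\ \le\ C\,\Psi(C\ell s,\ \theta/C).
$$

There is no condition on the degrees, the number of pieces, their sizes or the signal-to-noise ratio. Constants appear inside $\Psi$ because it can jump as $s$ varies and decays exponentially in $\theta$. The lower bound uses two pieces with known levels. Hence, within $\Theta(s)$, not knowing the levels or their number costs nothing beyond the stated rescaling.

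The proof has two parts. First, every graph can be randomly contracted into cells of at least order $1/\theta$ nodes, so that boundaries grow by a factor $O(\ell)$ and the approximation error is controlled by $\Psi$. This reduces weak signals to strong ones. Second, a percolation argument controls the noise on all small cuts at once, without counting them. In both parts, a failure of the argument would produce a packing of large value.

### 3.2 A Polynomial-Time Procedure

Fix a sufficiently large absolute constant $C_0$ and set
$$
h=\theta/C_0,\qquad L=\lceil1/h\rceil,\qquad t=\kappa/10.
$$
If $L>n$, our estimators return $\{V\}$. Assume from now on that $L\le n$.

**Definition 2.** A *coarsening* is a pair $\omega=(F,U)$, where $U\subseteq V$ and $F:V\to V$ is a map whose non-empty fibres, called *cells*, have at least $L$ nodes. For a pseudo-metric $d$, put
$$
\operatorname{cut}(\omega,d)=\sum_{\{i,j\}\in E}w_{ij}\,d(F(i),F(j)),\qquad
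\operatorname{err}(\omega,d)=|U|+\sum_{i\notin U}d(i,F(i)).
$$

**Lemma 3.** *Let $s>0$ and $b=C_1\ell s$, with $C_1$ large enough. There are a number $M\le C\{\Psi(b,h)+1/h\}$ and a distribution $\nu$ on at most $n^2$ coarsenings such that*
$$
\mathbb E_\nu\operatorname{cut}(\omega,d)\le b,\qquad \mathbb E_\nu\operatorname{err}(\omega,d)\le M
$$
*for every pseudo-metric $d$ with $\|d\|\le2s$. Both can be computed in expected polynomial time.*

Each coarsening defines a statistic $T^\omega\in\mathbb R^V$ that is constant on cells. On a cell $Q$ with $|Q\cap U|>|Q|/2$ it is zero. On any other cell, form as many disjoint blocks of $\lceil L/2\rceil$ nodes as possible from $Q\setminus U$, by a fixed rule, and take a median of the block averages of $Y$.

For a union of cells $B$ and $\lambda>0$, define
$$
Z_\omega(B,\lambda)=\max_{A\text{ a union of cells}}\{4|A\cap B|-|A|-2\lambda\,\partial A\}.
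$$
This is computed by one minimum cut. Let $B^\circ$ contain each cell $Q$ independently with probability $e^{-400h|Q|}$, and let $\delta=n^{-4}/6$.

**Algorithm 1 (given a budget $s$).**

1. Compute $b$, $M$ and $\nu$ from Lemma 3.
2. For each $\omega$ in the support of $\nu$ and each $k\in\{1,\dots,n\}$, estimate $\mathbb P\{Z_\omega(B^\circ,k/b)>3k\}$ by simulation. Take the least $k$ for which all estimates are at most $2\delta$, noting that $k=n$ qualifies. Set $\lambda=k/b$.
3. For each such $\omega$, let $x^\omega$ minimise
$$\sum_i|T^\omega_i-x_i|+\lambda\sum_{\{i,j\}\in E}w_{ij}|x_i-x_j|$$
over vectors constant on cells. Let $\widehat x_i$ be a $\nu$-median of $x_i^\omega$.
4. While unassigned nodes remain, find a closed interval of length $2t$ containing the values $\widehat x_i$ of as many of them as possible. Form a new piece from all unassigned nodes whose values lie within $2t$ of this interval.
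5. Output the partition and the radius $\gamma(s)=C_2(k+M)$, with $C_2$ large enough.

**Algorithm 2 (unknown budget).**

1. Let $s_0=\min_ew_e/(433C_1\ell)$. Run Algorithm 1 with $s=s_0,2s_0,4s_0,\dots$, up to the first value exceeding $\Lambda\sum_ew_e$. Use enough simulations that, with probability at least $1-1/(2n)$, all estimates are accurate to within $\delta$.
2. Call $m\in\{1,\dots,n\}$ admissible if some budget has $\gamma(s)\le m$. Let $\widehat{\mathcal S}_m$ be the partition from the largest such budget.
3. Output $\widehat{\mathcal S}_m$ for the least admissible $m$ such that $\operatorname{dist}(\widehat{\mathcal S}_m,\widehat{\mathcal S}_{m'})\le2m'$ for all $m'\in\{m,\dots,n\}$. If no $m$ is admissible, output $\{V\}$.

**Theorem 4.** *Algorithm 2 uses only $G,w,Y,\kappa,\sigma$ and runs in expected polynomial time. Under Assumption 1, with probability at least $1-1/n$ its output satisfies*
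$$
\operatorname{dist}(\widehat{\mathcal S},\mathcal S^*)\le C\left\{\Psi\big(C\ell J(\mu^*),\ \theta/C\big)+\theta^{-1}\log n+1\right\}.
$$

**Remark 1 (Hausdorff loss).** Let $d_{\mathrm H}$ be the Hausdorff distance between partitions based on $|A\triangle B|$. Removing the symmetric difference between each true piece and its closest estimate gives $\operatorname{dist}\le K^*d_{\mathrm H}$. So Proposition 1 holds for $d_{\mathrm H}$ with its constants halved.

Conversely, suppose every true piece has at least $\Delta$ nodes and $\operatorname{dist}<\Delta/2$. Each true piece then agrees, off the removed set, with an estimated piece of more than $\Delta/2$ nodes. All other estimated pieces lie inside the removed set. Merging the pieces smaller than $\Delta/2$ into the largest one therefore gives exactly $K^*$ pieces, with Hausdorff error at most $\operatorname{dist}$.

**Remark 2 (Sources of the tools).** Lemma 3 uses the random partitions of Calinescu, Karloff and Rabani (2005). Lee (2019) exploited the fact that their cost depends only on the sizes of balls, and partitions with a varying scale appear in Lee and Naor (2005). The net in the proof is that of Charikar et al. (2002). Passing from one metric to all metrics by duality follows Räcke (2008) and the work on vertex sparsifiers (Moitra, 2009; Englert et al., 2014).

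The percolation argument uses a weighted form of the sampling lemma of Karger, Klein and Tarjan (1995). Step 3 of Algorithm 1 is the model of Chan and Esedoglu (2005), and related level-set arguments on graphs appear in Chatterjee and Ghoshal (2026). The estimator behind Theorem 2 is in the spirit of Yatracos (1985), and Algorithm 2 applies the method of Lepski (1991).

### 3.3 Comparisons with Yu, Madrid Padilla and Rinaldo (2022)

(a) *Rates.* With effective resistance weights, every non-trivial cut has weight at least one. Splitting a packing at size $k$ gives $\Psi(s,\theta)\le sk+ne^{-\theta k}$, and so
$$
\Psi(s,\theta)\le2s\theta^{-1}\log(e+n\theta/s).
$$
Their rate thus reflects a graph-free bound on $\Psi$, which is attained on the chain. On a square grid, effective resistances lie in $[1/4,1]$. For a region there with area of order $n$ and perimeter of order $\sqrt n$, their guarantee requires $\theta\gg n^{-1/2}\log n$. By Theorem 2 and Proposition 5, the risk over cuts of this size is $o(n)$ exactly when $\theta\gg1/n$.

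(b) *Number of pieces.* For general $K^*$, they conjecture that the condition $\kappa^2\Delta\gtrsim\sigma^2n\log n$ is optimal. Under Assumption 1 and with effective resistance weights, Theorem 4 and Remark 1 give consistency for non-constant $\mu^*$ whenever $\kappa^2\Delta\gg\sigma^2\ell J(\mu^*)\log n$ and $\Delta\to\infty$, for any $K^*$.

(c) *Costs.* Their algorithm is simpler and does not need $\kappa$. When the bound in (a) is tight and $\theta$ is small, our general upper bound can exceed theirs by the factor $\ell$.

## 4 EXAMPLES

All graphs in this section have unit weights.

**Proposition 5.** *(i) On the grid $\{1,\dots,N\}^q$, with $n=N^q$, $\theta\le1$ and $s\ge2q$,*
$$
\Psi(s,\theta)\asymp\min\left\{n,\ \ s^{q/(q-1)},\ \ s\left[\theta^{-1}\log\big(e+n\theta^{1/q}/s\big)\right]^{1/q}\right\}.
$$
*The constants depend only on $q$, and the middle term is omitted if $q=1$.*

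*(ii) Suppose all degrees are at most $D$, and $\partial A\ge\phi|A|$ whenever $|A|\le n/2$. Then, for $s\ge D$,*
$$
\min\{s/D,\ ne^{-\theta}\}\le\Psi(s,\theta)\le\min\{s/\phi,\ ne^{-\theta}\}.
$$

Chains and square grids are planar. For $q\le2$ and $s\ge4q$, part (i) therefore gives the order of $\mathfrak R(s,\theta)$, including its logarithmic factor.

The next two results show that neither $\ell$ nor the weighting of jumps can be dropped from Theorem 2.

**Proposition 6.** *On the hypercube $\{0,1\}^q$, let $s=n/2$ and $\theta=(\log q)/n$. Then $\mathfrak R(s,\theta)\ge n/8$ for $q\ge16$, whereas $\Psi(Cs,\theta/C)=o(n)$ as $q\to\infty$, for every fixed $C$.*

**Proposition 7.** *On $\{1,\dots,N\}^3$, with $N$ even and large, let $s=7N^2$ and $\theta=n^{-5/6}$. Then $\mathfrak R(s,\theta)\le Cn^{17/18}\log^{4/3}n$. In contrast, the minimax risk over $\kappa$-separated signals with at most three pieces and at most $s$ cut edges is at least $n/16$.*

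## 5 CONCLUSION

On every weighted graph, the difficulty of partition recovery is governed by the volume that can be hidden in disjoint sets of small boundary. Several questions remain open. For weak signals on general graphs, the right replacement for $\ell$ is unbounded and at most logarithmic, but we do not know its order. We have not characterised the risk when signals are weak and large jumps are not charged. Finally, Algorithm 2 has an additive error term, large constants and a running time of high degree, so a practical version is still needed.

## A PROOFS OF RESULTS IN SECTION 2

We use the following **grouping fact**: disjoint subsets of $V$, each of size at most $n/2$, can be split into three groups, each covering at most $n/2$ nodes. To see this, list the sets and take a maximal initial segment of total size at most $n/2$, then the next set, then the rest.

**Proof of Proposition 1.**

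*Constructing distributions.* Let $s'=s/2$ and $S_0=\emptyset$. By the grouping fact, a packing attaining $\Psi(s',\theta)$ has a subfamily $\mathcal A$ of value $v\ge\Psi(s',\theta)/3$ that covers at most $n/2$ nodes. Draw independent $\xi_A\sim\mathrm{Bernoulli}(p_A/2)$ for $A\in\mathcal A$, and put
$$
S=S_0\triangle\bigcup\{A:\xi_A=1\},\qquad \mu^*=\kappa\mathbf 1_S.
$$
The event $\mathcal E_A=\{\sum_{A'\ne A}\xi_{A'}\partial A'\le s'\}$ has probability at least $1/2$ by Markov's inequality. On it, $\partial S\le\partial S_0+2s'\le s$ for either value of $\xi_A$.

*Testing one set.* Condition on all $\xi_{A'}$ with $A'\neq A$. Let $f_0,f_1$ be the densities of $Y$ given $\xi_A=0,1$. Under $f_1$, the log-likelihood ratio has median $\theta|A|/2\le\log(1/p_A)$. Any guess of $\xi_A$ therefore errs with probability at least
$$
\int\min\{(1-p_A/2)f_0,\ p_Af_1/2\}\ge\frac{p_A}2\,\mathbb P_{f_1}\{f_1/f_0\le1/p_A\}\ge\frac{p_A}4 .
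$$
Hence, for any estimator $\widehat S$ of $S$,
$$
\mathbb E\big[|\widehat S\triangle S|\,\mathbf 1\{\partial S\le s\}\big]\ge\sum_{A\in\mathcal A}\sum_{i\in A}\mathbb P(\mathcal E_A,\ i\in\widehat S\triangle S)\ge v/8 .
$$

*From partitions to sets.* The set $O=V\setminus(S_0\cup\bigcup\mathcal A)$ never meets $S$. Given $\widehat{\mathcal S}$, let $\widehat S$ be the complement of a piece having the largest intersection with $O$. If $\operatorname{dist}(\widehat{\mathcal S},\mathcal S^*)<|O|/2$, that piece agrees with $V\setminus S$ off the removed set. Thus in all cases
$$
|\widehat S\triangle S|\le(2n/|O|)\operatorname{dist}(\widehat{\mathcal S},\mathcal S^*).
$$
Since $|O|\ge n/2$, the first claim follows.

*Large pieces.* Now take the given $S_0$ and $s'=s/4$. Give each set of an optimal packing the mass $|A\cap S_0|/|S_0|+|A\setminus S_0|/|V\setminus S_0|$. The total mass is at most 2. Discard the at most three sets of mass above $1/2$, each of which contributes at most $1/\theta$ to the value.

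Greedily split the rest into at most eight groups of mass at most $1/2$, and let $\mathcal A$ be the most valuable group. It leaves at least half of $S_0$ and half of $V\setminus S_0$ untouched. So both pieces always have at least $\Delta$ nodes, and $|O|\ge n/4$. The preceding argument applies. ∎

## B PROOFS OF RESULTS IN SECTION 3

The function $\Psi$ is non-decreasing in its first argument and non-increasing in its second. Let $\overline\Psi(s,h)$ be the largest value of any $(s,h)$-packing, without the two restrictions on individual sets. In such a packing:

- **(P1)** at most one set has more than $n/2$ nodes, and it contributes at most $1/h$;
- **(P2)** the sets with $\partial A>s$ have $\sum p_A\le1$.

Sets larger than $h^{-1}\log n$ have $p_A\le1/n$, so together they contribute at most 1. Also, dividing all $p_A$ by $u\ge1$ divides both the budget and the value by $u$. Consequently
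$$
\overline\Psi(s,h)\le\Psi(s,h)+\frac{1+\log n}h+1,\qquad \overline\Psi(us,h)\le u\,\overline\Psi(s,h)\quad(u\ge1).\tag{1}
$$

### B.1 Coarsening

**Proof of Lemma 3.** If $L=1$, take $F$ to be the identity, $U=\emptyset$ and $M=0$. Suppose that $L\ge2$, so $h<1$. Let $\mathcal D$ be the polytope of pseudo-metrics with $\|d\|\le2s$.

Steps 1–3 treat a single $d\in\mathcal D$. The shortest-path pseudo-metric with edge lengths $d(i,j)$ dominates $d$ and agrees with it on edges. Since cut and err are increasing in $d$, we may assume in these steps that $d$ is a shortest-path pseudo-metric.

Let $R(i)$ be the least radius at which the closed ball around $i$ has at least $L$ nodes. Then $|R(i)-R(j)|\le d(i,j)$, and hence
$$
d(i,x)\le R(x)/4\quad\Longrightarrow\quad\tfrac45R(i)\le R(x)\le\tfrac43R(i)\ \text{ and }\ d(i,x)\le R(i)/3.\tag{2}
$$

**Step 1.** We construct a random map $f:V\to V$ such that, for all $i,j$,
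$$
d(i,f(i))\le R(f(i))/4,\qquad \mathbb P\{f(i)\ne f(j)\}\max\{R(i),R(j)\}\le C\ell\,d(i,j).\tag{3}
$$
Put $r=\min\{R(i),R(j)\}$. The maximum in (3) is at most $r+d(i,j)$. For the second inequality it therefore suffices to bound the probability by $C\ell\,d(i,j)/r$ when $r>0$.

Draw $\beta$ uniformly from $[1/8,1/4]$ and, independently, a uniform ordering of $V$. Say that $x$ *captures* $i$ if $d(i,x)\le\beta R(x)$. Every node captures itself. Let $f(i)$ be the first node that captures $i$.

By (2), at most $2L$ nodes can capture $i$ or $j$, and each has $R(x)\ge4r/5$. List them by increasing $\min\{d(i,x),d(j,x)\}/R(x)$. If $f(i)\ne f(j)$, the first node to capture either of $i,j$ captures exactly one. For this to be the $k$th listed node, $\beta$ must lie in an interval of length at most $5d(i,j)/(4r)$, and that node must precede the $k-1$ nodes listed before it. Thus
$$
\mathbb P\{f(i)\ne f(j)\}\le\frac{10\,d(i,j)}r\sum_{k\le2L}\frac1k\le\frac{C\ell\,d(i,j)}r .
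$$

If $G$ excludes a minor $H$, we use the following theorem instead (Klein, Plotkin and Rao, 1993; see also Lee and Naor, 2005). For every shortest-path pseudo-metric on $G$ and every $D>0$, one can sample in polynomial time a partition into sets of diameter at most $D$ that separates any $i,j$ with probability at most $\beta_H\,d(i,j)/D$. Here $\beta_H$ depends only on $H$.

Set $f(i)=i$ if $R(i)=0$. Otherwise let $g(i)=\lfloor\log_2R(i)+\xi\rfloor$, with $\xi$ uniform on $[0,1)$, so that $R(i)/2<2^{g(i)}<2R(i)$. Split the nodes having $g(i)=g$ by an independent partition with $D=2^g/8$, and let $f$ map each resulting group to one of its members. The first part of (3) holds, and $\mathbb P\{f(i)\ne f(j)\}\le(2+16\beta_H)\,d(i,j)/r$. So (3) holds with $\ell$ depending only on $H$. The value of $\ell$ enters our proofs only through (3).

**Step 2.** We show that
$$
\sum_i\min\{1,R(i)\}\le4\{\Psi(b,h)+2/h\}.\tag{4}
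$$
A fibre $A=f^{-1}(x)$ with $R(x)>0$ lies in the ball of radius $R(x)/4$ around $x$, so $|A|\le L-1<1/h$. Hence $p_A=\min\{1,R(x)\}/e$ is at most $e^{-h|A|}$. By (2), these fibres satisfy
$$
\sum_Ap_A|A|\ge\frac14\sum_i\min\{1,R(i)\},\qquad
\sum_Ap_A\partial A\le\sum_{\{i,j\}\in E}w_{ij}\mathbf 1\{f(i)\ne f(j)\}\max\{R(i),R(j)\}.
$$
By (3), the last sum has mean at most $2C\ell s\le b$. Some realisation is therefore a $(b,h)$-packing. By (P1), (P2) and $|A|<1/h$, deleting its sets with $|A|>n/2$ or $\partial A>b$ loses at most $2/h$ in value. This proves (4).

**Step 3.** Scan the nodes in increasing order of $R$. Keep $i$ if every node kept so far is at distance more than $4R(i)$ from it. Then every node $x$ is within $4R(x)$ of a kept node, and distinct kept nodes satisfy $d(z,z')>4\max\{R(z),R(z')\}$.

Let $F(i)$ be the kept node nearest to $f(i)$, with a fixed rule for ties, and let $U=\{i:R(i)>1\}$. If $z$ is kept and $d(i,z)\le R(z)$, then $R(i)\le2R(z)$. By (2), $d(f(i),z)\le2R(z)$, which forces $F(i)=z$. So every cell has at least $L$ nodes, and $\omega=(F,U)$ is a coarsening.

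Moreover, $d(i,F(i))\le\frac{17}4R(f(i))\le6R(i)$. With (4), this gives
$$
\operatorname{err}(\omega,d)\le M^*:=24\{\Psi(b,h)+2/h\}
$$
for every realisation. It also gives
$$
d(F(i),F(j))\le\mathbf 1\{f(i)\ne f(j)\}\big[d(i,j)+12\max\{R(i),R(j)\}\big].
$$
By (3), $\mathbb E\operatorname{cut}(\omega,d)\le b/8$ when $C_1$ is large. Thus $\operatorname{cut}(\omega,d)\le b/4$ with probability at least $1/2$.

**Step 4.** For a trial value $M$, starting from $M=1$, consider the following linear inequalities in $d\in\mathcal D$:
$$
\operatorname{cut}(\omega,d)/b+\operatorname{err}(\omega,d)/M\ge1\quad\text{for every coarsening }\omega.\tag{5}
$$
Given $d\in\mathcal D$, repeat the construction until $\operatorname{cut}(\omega,d)\le b/4$. If $\operatorname{err}(\omega,d)\le M/2$, we have found a violated inequality. Otherwise we double $M$ and start again. By Step 3, $M$ never exceeds $4M^*$.

Given a separation oracle, the ellipsoid method decides emptiness of a rational polytope with polynomially many calls. When it declares emptiness, the inequalities returned by the oracle are already inconsistent (Grötschel, Lovász and Schrijver, 1988, Chapter 6). Our oracle never accepts a point, so we obtain a subsystem of (5), of polynomial size, with no solution in $\mathcal D$.

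By linear programming duality, a convex combination $\nu$ of its left-hand sides is less than 1 throughout $\mathcal D$, and $\nu$ is found by a linear program. Both required bounds follow. The left-hand sides are affine functions of $\binom n2$ variables, so Carathéodory's reduction leaves at most $\binom n2+2\le n^2$ coarsenings. ∎

### B.2 Control of the Noise

**Lemma 8.** *Fix a coarsening $\omega=(F,U)$. Under Assumption 1 there are unions of cells $W$, non-random, and $B$, random, such that:*

1. *$|T^\omega_i-\mu^*_{F(i)}|\le t$ for all $i\notin W\cup B$;*
2. *$|W|\le C\operatorname{err}(\omega,d_{\mu^*})$;*
3. *the cells $Q$ belong to $B$ independently, each with probability at most $e^{-400h|Q|}$.*

**Proof.** Put every cell with $|Q\cap U|>|Q|/2$ in $W$. These cells cover at most $2|U|$ nodes. Any other cell $Q=F^{-1}(z)$ has $k\ge1$ blocks of size $a=\lceil L/2\rceil$, with $ka\ge|Q|/4$.

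Call a block *biased* if its average of $\mu^*$ differs from $\mu^*_z$ by more than $t/2$. Call it *noisy* if its average error exceeds $t/2$ in absolute value. Put $Q$ in $W$ if at least $k/4$ blocks are biased, and in $B$ if at least $k/4$ are noisy. In the remaining cells more than half of the block averages are within $t$ of $\mu^*_z$, which proves claim 1.

On a biased block,
$$
\sum_id_{\mu^*}(i,z)\ge\min\{a/20,\Lambda\}\ge ca,
$$
because $a\le L\le(1+C_0)\Lambda$. Summing over the biased blocks proves claim 2.

A block is noisy with probability at most $2e^{-a\theta/800}$. Since $ah\ge1/2$, for $C_0$ large enough we get
$$
\mathbb P(Q\subseteq B)\le2^k\big(2e^{-a\theta/800}\big)^{k/4}\le e^{-kah(C_0/3200-2)}\le e^{-400h|Q|}.
$$
Different cells involve disjoint sets of errors, which proves claim 3. ∎

**Lemma 9.** *Let $V$ be partitioned into cells of at least $1/h$ nodes, and let $B$ satisfy claim 3 of Lemma 8. Let $y>0$ and $m>\Psi(144y,h)+1/h$. The probability that some union of cells $A$ satisfies*
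$$
m\le|A|\le2m,\qquad\partial A\le y,\qquad|A\cap B|\ge|A|/4\tag{6}
$$
*is at most $2e^{-hm}$.*

**Proof.** Let $\tau=hm/y$. Contract each cell to a point. Open each edge $e$ with probability $1-e^{-\tau w_e}$, independently of the other edges and of $B$. The resulting connected clusters $\Gamma$ are unions of cells.

Call $\Gamma$ *thin* if $\partial\Gamma\le144y\min\{1,|\Gamma|/m\}$, and *marked* if $|\Gamma\cap B|\ge|\Gamma|/8$. Let $X$ be the total size of the thin marked clusters. We bound $\mathbb P(X\ge m/16)$ from both sides.

**Step 1.** Fix $B$, and suppose that some $A$ satisfies (6). All edges leaving $A$ are closed with probability $e^{-\tau\partial A}\ge e^{-hm}$.

Reveal the edges inside $A$ one at a time. Call an edge *active* if its ends are not yet connected when it is revealed. Since $A$ has at most $2hm$ cells, at most $2hm$ edges are active and open. Since $\tau w_ee^{-\tau w_e}\le1-e^{-\tau w_e}$, the expected weight of the active closed edges is at most $2hm/\tau=2y$. This weight is therefore at most $4y$ with probability at least $1/2$, independently of the edges leaving $A$.

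When both events occur, $A$ is a union of clusters, and every edge between two of them was active and closed. Hence $\sum_{\Gamma\subseteq A}\partial\Gamma\le9y$. The clusters in $A$ that are not thin then cover at most $m/16$ nodes. The unmarked ones contain at most $|A|/8$ nodes of $B$, so the marked ones cover at least $|A|/8\ge m/8$ nodes. It follows that $X\ge m/16$. Averaging over $B$,
$$
\mathbb P(X\ge m/16)\ge\tfrac12e^{-hm}\,\mathbb P\{\text{some }A\text{ satisfies (6)}\}.\tag{7}
$$

**Step 2.** Now fix the clusters, and let $\Sigma=\sum_{\Gamma\text{ thin}}|\Gamma|e^{-h|\Gamma|}$. We claim that $\Sigma\le m$. Otherwise the thin clusters, with $p_\Gamma=(m/\Sigma)e^{-h|\Gamma|}$, form a $(144y,h)$-packing of value $m$ in which every boundary is at most $144y$. By (P1) we would have $\Psi(144y,h)\ge m-1/h$, contrary to the hypothesis.

A cluster has at most $h|\Gamma|$ cells. By a union bound over sets of these cells, it is marked with probability at most $2^{h|\Gamma|}e^{-50h|\Gamma|}\le e^{-49h|\Gamma|}$. Clusters are marked independently, and $h|\Gamma|\ge1$. Therefore
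$$
\mathbb E\big(e^{48hX}\mid\text{clusters}\big)\le\prod_{\Gamma\text{ thin}}\big(1+e^{-h|\Gamma|}\big)\le e^{h\Sigma}\le e^{hm}.
$$
So $\mathbb P(X\ge m/16)\le e^{-2hm}$, and (7) completes the proof. ∎

### B.3 The Minimax Upper Bound

**Lemma 10.** *If $\mu,\mu'\in\Theta(s)$ and $m=\operatorname{dist}(\mathcal S(\mu),\mathcal S(\mu'))$, then $m\le3e^{um}\Psi(2s,u)$ for every $u>0$.*

**Proof.** Call the pieces of the common refinement *atoms*. Every union of atoms has boundary at most $2s$. A smallest removal set is a union of atoms, since an atom with one surviving node can be restored entirely. Removing everything outside one atom makes the partitions agree, so each removed atom has size at most $\min\{m,n-m\}\le n/2$.

By the grouping fact, some union $A$ of removed atoms has $m/3\le|A|\le\min\{m,n/2\}$. The packing consisting of $A$ alone, with $p_A=e^{-u|A|}$, gives the claim. ∎

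**Proof of Theorem 2.** The lower bound is Proposition 1. If $L>n$, then $hn<1$, and Lemma 10 shows that $\{V\}$ has loss at most $3e\Psi(2s,h)$. So let $L\le n$, take $b,M,\nu$ from Lemma 3, and put
$$
m_0=\Psi(1728b,h)+1/h.
$$
Then $M\le Cm_0$.

**Step 1: the estimator.** For $A\subseteq V$ and $\mu\in\Theta(s)$, define
$$
\pi(A)=\mathbb E_\nu|F^{-1}A|,\qquad
\operatorname{mis}(\mu,A)=\mathbb E_\nu\big|\{i\in F^{-1}A:\ |T^\omega_i-\mu_{F(i)}|>t\}\big|,
$$
$$
D(\mu)=\max_{A:\ \partial A\le2s}\{\operatorname{mis}(\mu,A)-\pi(A)/3\}.
$$
The function $D$ takes finitely many values. Let $\widehat\mu$ minimise it over $\Theta(s)$, and set $\widehat{\mathcal S}=\mathcal S(\widehat\mu)$.

If $\partial A\le2s$, Lemma 3 applied to $d(i,j)=|\mathbf 1_A(i)-\mathbf 1_A(j)|$ gives
$$
\mathbb E_\nu\,\partial(F^{-1}A)\le b,\qquad\mathbb E_\nu|A\triangle F^{-1}A|\le M.\tag{8}
$$

Take $A=\{i:|\widehat\mu_i-\mu^*_i|>2t\}$. It is a union of atoms, so $\partial A\le2s$. Both vectors are $\kappa$-separated and $4t<\kappa$, so their partitions agree off $A$.

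For $i\in F^{-1}A$, the value $T^\omega_i$ cannot be within $t$ of both $\widehat\mu_{F(i)}$ and $\mu^*_{F(i)}$. Thus
$$
\pi(A)\le\operatorname{mis}(\widehat\mu,A)+\operatorname{mis}(\mu^*,A)\le2D(\mu^*)+2\pi(A)/3.
$$
Together with (8), this yields
$$
\operatorname{dist}(\widehat{\mathcal S},\mathcal S^*)\le|A|\le6D(\mu^*)+M.\tag{9}
$$

**Step 2: bounding $D(\mu^*)$.** For each $\omega$, take $W,B$ from Lemma 8. Let $N_\omega\ge0$ be the maximum of $|A'\cap B|-|A'|/4$ over unions of cells $A'$ with $\partial A'\le12b$.

Consider any $A$ with $\partial A\le2s$. By (8), the event $\mathcal E=\{\partial(F^{-1}A)>12b\}$ has $\nu$-probability at most $1/12$, and
$$
\mathbb E_\nu\big[|F^{-1}A|\mathbf 1_{\mathcal E}\big]\le|A|/12+M\le\pi(A)/12+2M.
$$
Using the definition of $N_\omega$ outside $\mathcal E$, we obtain
$$
\operatorname{mis}(\mu^*,A)\le\mathbb E_\nu|W|+\mathbb E_\nu|B\cap F^{-1}A|\le CM+\mathbb E_\nu N_\omega+\pi(A)/4+\pi(A)/12.
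$$
Hence $D(\mu^*)\le\mathbb E_\nu N_\omega+CM$.

**Step 3: an exponential moment.** Let $m\ge2m_0$. If $N_\omega>m$, a maximising set has $|A'|>m$ and $|A'\cap B|\ge|A'|/4$. Lemma 9, applied with $y=12b$ at the sizes $2^jm$, gives
$$
\mathbb P(N_\omega>m)\le\sum_{j\ge0}2e^{-2^jhm}\le4e^{-hm}.
$$
Integrating, and using $hm_0\ge1$, gives $\mathbb Ee^{hN_\omega/2}\le3e^{hm_0}$. By (9), Step 2 and Jensen's inequality for $\nu$,
$$
\mathbb E\exp\{h\operatorname{dist}(\widehat{\mathcal S},\mathcal S^*)/12\}\le e^{Chm_0}.\tag{10}
$$

**Step 4: conclusion.** If $\Psi(1728b,h)\ge1/h$, then (10) and Jensen's inequality bound the risk by $Cm_0\le2C\Psi(1728b,h)$. Otherwise $hm_0\le2$. In that case Lemma 10 with $u=h/12$, together with (10), bounds the risk by $3e^{2C}\Psi(2s,h/12)$. Both bounds have the required form. ∎

### B.4 The Algorithm

**Proof of Theorem 4.** If $L>n$, the bound is trivial because $n<1/h$, so let $L\le n$. There are polynomially many budgets, and by Hoeffding's inequality polynomially many simulations suffice. Apart from Lemma 3, the computations are minimum cuts, linear programs, sorting and, for $\operatorname{dist}$, bipartite matchings. This proves the claim on running time.

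The simulations are independent of $Y$. We condition on them and assume that all estimates are accurate to within $\delta$. Steps 1–3 concern one budget $s$.

**Step 1: the radius.** Let $k_0=\lceil\overline\Psi(432b,h)+h^{-1}\log(4/\delta)\rceil$. If $Z_\omega(B^\circ,k_0/b)>3k_0$, a maximising set satisfies
$$
|A|>k_0,\qquad|A\cap B^\circ|\ge|A|/4,\qquad\partial A\le3b|A|/(2k_0).
$$
For some $j\ge0$ it therefore satisfies (6) with $m=2^jk_0$ and $y=3\cdot2^jb$. By (1),
$$
\Psi(144y,h)+1/h\le2^j\,\overline\Psi(432b,h)+1/h<m.
$$
Lemma 9 now bounds the probability of this event by $4e^{-hk_0}\le\delta$. Hence the algorithm selects $k\le k_0$, and (1) gives
$$
\gamma(s)\le C\{\Psi(432C_1\ell s,h)+h^{-1}\log n+1\}.\tag{11}
$$

**Step 2: the fitted values.** Suppose that $J(\mu^*)\le s$. The function $Z_\omega$ increases with $B$, and $B^\circ$ stochastically dominates the set $B$ of Lemma 8. So, with probability at least $1-3n^2\delta$, we have $Z_\omega(B,\lambda)\le3k$ for every $\omega$ in the support of $\nu$. We work on this event.

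Fix $\omega$. Write $x=x^\omega$ and $A=\{i:x_i>\mu^*_{F(i)}+t\}$, which is a union of cells. Lower $x$ on $A$ by a small amount.

- The data term decreases at unit rate at each node of $A\setminus(W\cup B)$. It increases at rate at most one at the other nodes of $A$.
- For an edge with $i\in A$ and $j\notin A$, the penalty decreases at rate $\lambda w_{ij}$ if $x_i>x_j$, and increases at that rate otherwise. In the second case $\mu^*_{F(i)}+t<x_i\le x_j\le\mu^*_{F(j)}+t$, so $d_{\mu^*}(F(i),F(j))\ge1$.

Optimality of $x$ therefore implies
$$
|A|+\lambda\,\partial A\le2|A\cap B|+2|W|+2\lambda\operatorname{cut}(\omega,d_{\mu^*}).
$$
Doubling and rearranging,
$$
|A|\le Z_\omega(B,\lambda)+4|W|+4\lambda\operatorname{cut}(\omega,d_{\mu^*}).
$$
The same bound holds for $\{i:x_i<\mu^*_{F(i)}-t\}$. In addition, $\mu^*_{F(i)}\ne\mu^*_i$ for at most $\operatorname{err}(\omega,d_{\mu^*})$ nodes. Averaging over $\nu$ and using $\lambda b=k$, we get
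$$
\mathbb E_\nu\big|\{i:|x^\omega_i-\mu^*_i|>t\}\big|\le C(k+M).
$$
Call $i$ *bad* if $|\widehat x_i-\mu^*_i|>t$, and *good* otherwise. A bad node belongs to the displayed set with $\nu$-probability at least $1/2$. So there are at most $2C(k+M)$ bad nodes.

**Step 3: the partition.** Good nodes from different true pieces have values at least $8t$ apart, while the values in an estimated piece span at most $6t$. Each estimated piece thus contains good nodes from at most one true piece.

Let $P$ be the set of good nodes of a true piece. Its values lie in an interval of length $2t$. Consider the first round that assigns a node of $P$. If the interval chosen in that round contains a value from $P$, then all of $P$ is assigned in that round. Otherwise the interval contains the values of at least $|P|$ unassigned nodes, all of them bad, and we charge $P$ to these nodes.

No bad node is charged twice. Removing the bad nodes and the charged sets makes the two partitions equal. The loss is therefore at most twice the number of bad nodes, and hence at most $\gamma(s)$ when $C_2$ is large.

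**Step 4: adaptation.** Let $s^*$ be the least budget with $s^*\ge J(\mu^*)$. Either $s^*\le2J(\mu^*)$, or $s^*=s_0$. In the second case the $\Psi$ term in (11) vanishes, since $432C_1\ell s_0<\min_ew_e$. By (11), it suffices to bound the loss by $3m^*$, where $m^*=\lceil\gamma(s^*)\rceil$. We may assume that $m^*\le n$.

For each $m\in\{m^*,\dots,n\}$, the budget defining $\widehat{\mathcal S}_m$ is at least $s^*$ and does not depend on $Y$. By Steps 2 and 3, with probability at least $1-3n^3\delta=1-1/(2n)$, all these partitions satisfy $\operatorname{dist}(\widehat{\mathcal S}_m,\mathcal S^*)\le m$. Then $m^*$ passes the test in Algorithm 2. The output is thus within $2m^*$ of $\widehat{\mathcal S}_{m^*}$, and within $3m^*$ of $\mathcal S^*$. Adding the failure probability of the simulations completes the proof. ∎

## C PROOFS OF RESULTS IN SECTION 4

**Proof of Proposition 5.** (i) Constants here depend on $q$. Put $x=n\theta^{1/q}/s$ and $k=\theta^{-1}\log(e+x)\ge1$. Non-empty sets with $|A|\le n/2$ satisfy $\partial A\gtrsim|A|^{1-1/q}$ (Bollobás and Leader, 1991).

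In a packing, the sets of size at most $k$ therefore contribute $O(sk^{1/q})$. The others contribute at most $ne^{-\theta k}\le n/x\le sk^{1/q}$. For $q\ge2$, the restriction $\partial A\le s$ gives $|A|\lesssim s^{1/(q-1)}\partial A$, so $\Psi\lesssim s^{q/(q-1)}$. Clearly $\Psi\le n$.

For the lower bound, let $u\ge1$ be the integer part of
$$
\min\big\{N/2,\ \ (s/(2q))^{1/(q-1)},\ \ \max\{1,(k/2)^{1/q}\}\big\},
$$
omitting the middle term if $q=1$. Cover at least $2^{-q}n$ nodes by disjoint cubes of side $u$. Each has boundary at most $2qu^{q-1}\le s$. Taking $p_A=\min\{e^{-\theta u^q},su/(2qn)\}$ gives $\Psi\gtrsim\min\{ne^{-\theta u^q},su\}$.

Since $sk^{1/q}=nx^{-1}\log^{1/q}(e+x)$, we have
$$
ne^{-\theta u^q}\gtrsim n(e+x)^{-1/2}\gtrsim\min\{n,sk^{1/q}\}.
$$
Finally, $su\asymp\min\{sN,s^{q/(q-1)},sk^{1/q}\}$ and $sN\ge\min\{n,s^{q/(q-1)}\}$.

(ii) The upper bound follows from $|A|\le\partial A/\phi$ and $p_A\le e^{-\theta}$. For the lower bound, take all singletons with $p_A=\min\{e^{-\theta},s/(nD)\}$. ∎

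**Proof of Proposition 6.** The $q$ signals $\mu_x=\kappa x_j$, $j=1,\dots,q$, belong to $\Theta(n/2)$. Their partitions are at mutual distance $n/2$. Under Gaussian noise, their Kullback–Leibler divergences equal $\theta n/4=(\log q)/4$. By Fano's inequality, for $q\ge16$ any estimator has loss at least $n/4$ with probability at least $1/2$ under one of them.

On the hypercube, $\partial A\ge|A|\log_2(n/|A|)$ (Harper, 1964). Splitting a packing at size $\eta n$ gives
$$
\Psi(Cs,\theta/C)\le\frac{Cs}{\log_2(1/\eta)}+nq^{-\eta/C}.
$$
This is $o(n)$ for $\eta=(\log q)^{-1/2}$. ∎

**Proof of Proposition 7.** By Theorem 2 and Proposition 5,
$$
\mathfrak R(s,\theta)\le C\ell s(\theta^{-1}\log n)^{1/3}\le Cn^{17/18}\log^{4/3}n.
$$

For the lower bound, use Gaussian noise and compare $\mu=0$ with the following random signal. It is zero on the half of the grid where the first coordinate is at most $N/2$. On the other half its coordinates are independent, equal to $\kappa$ with probability $1-1/N$ and to $-(N-1)\kappa$ with probability $1/N$.

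Its partition is at distance $n/2$ from $\{V\}$. With probability tending to one it has at most $N^2$ negative coordinates, and hence at most $7N^2$ cut edges.

A random coordinate $\mu_i$ has mean zero and variance $(N-1)\kappa^2$. For an independent copy $\mu_i'$, we have $|\mu_i\mu_i'|/\sigma^2\le N^2\theta\le1$. Using $e^z\le1+z+z^2$ for $|z|\le1$, the $\chi^2$ divergence between the two laws of $Y$ satisfies
$$
1+\chi^2=\big(\mathbb Ee^{\mu_i\mu_i'/\sigma^2}\big)^{n/2}\le(1+N^2\theta^2)^{n/2}\le e^{1/2}.
$$
Their total variation distance is thus at most $\frac12\sqrt{e^{1/2}-1}<0.41$. Conditioning the prior on having at most $7N^2$ cut edges changes this by $o(1)$. Le Cam's lemma then bounds the risk from below by $(n/8)\{0.59-o(1)\}$, which is at least $n/16$ for large $N$. ∎
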